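\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\def\bs{\setminus}

\begin{document}
\title[Noncritical functions of finite order]
{Noncritical holomorphic functions of finite order on affine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E10, 32E30, 32H02, 14R05}
\keywords{Affine manifold, noncritical function, function of finite order}

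\begin{abstract}
We construct a holomorphic function of finite order without critical points
on every smooth affine algebraic surface, and on the complement of a smooth
ample divisor in a projective manifold of any dimension. This solves a
problem of Forstneri\v c and Ohsawa for these manifolds.
\end{abstract}
\maketitle

\section{The statement}

Let $A\subset\C^N$ be a connected affine algebraic manifold of dimension $n$.
A holomorphic function $f$ on $A$ is {\em noncritical} if $df$ has no zeros.
It has {\em finite order} if $\log|f(z)|\le C(1+|z|)^\mu$ on $A$ for some
$C,\mu>0$; this does not depend on the embedding. We call $A$
{\em smooth at infinity} if it is isomorphic to the complement of a smooth
ample divisor in a projective manifold. Generic complete intersections in
$\C^N$ are examples.

Noncritical functions exist on open Riemann surfaces by Gunning and
Narasimhan \cite{GN}, and on all Stein manifolds by Forstneri\v c \cite{F03}.
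Neither construction controls their growth. Polynomials do not suffice even
on curves \cite{FO,Majcen}, so it is natural to work in the finite order
category of Cornalba and Griffiths \cite{CG}. Forstneri\v c and Ohsawa
\cite{FO} found a noncritical function of finite order on every affine curve
and asked whether one exists when $n>1$. In \cite{F18} their theorem is
described as apparently the only result of its kind, and we know of no later
one. We answer the question completely in dimension two, and in all
dimensions for manifolds that are smooth at infinity.

\begin{theorem}\label{T1}
Let $A$ be an affine algebraic manifold. If $\dim A=2$, or if $A$ is smooth
at infinity, then $A$ carries a noncritical holomorphic function of finite
order.
\end{theorem}

Pulling back such a function gives the following.

\begin{corollary}
The same holds for every affine manifold with an algebraic submersion to a
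manifold as in Theorem \ref{T1}. In particular, it holds for the complement
of an ample effective divisor in a projective manifold as soon as one
component of the divisor is smooth and ample.
\end{corollary}

On a curve one multiplies a $1$-form by an exponential and adjusts its
periods. For $n>1$ this destroys closedness. Instead we exhaust $A$ by
polyhedra of sizes $R=4^kR_0$ and measure a noncritical function $F$ on a
polyhedron by a {\em cost} $K$, such that $|F|\le e^K$ and $|dF|\ge e^{-K}$.
We show that passing from $R$ to $4R$ multiplies the cost by a constant.
Hence $K$ is bounded by a power of $R$.

As in \cite{F03}, we enlarge the domain by small bumps and avoid critical
points by composing with shears. The new point is that the shear is chosen
independently of the function, which keeps the loss linear. The way a bump is
made to protrude is related to the exposing of boundary points by
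Forstneri\v c and Wold \cite{FW}.

\section{Preliminaries}\label{S2}

By \cite{FO} we may assume that $n\ge2$. Write $A=\bar A\bs D$, where
$\bar A$ is a projective manifold and $D=\bigcup D_j$ has simple normal
crossings; for $n\ge3$ we take $D$ smooth and ample. There is a very ample
divisor $H=\sum m_jD_j$ with all $m_j>0$. For $n=2$ this is Goodman's theorem
that the boundary of an affine surface in a smooth completion supports an
ample divisor \cite{Goodman}. Replace $H$ by a large multiple. Let $s_0$ be
the section of $\cO(H)$ defining $H$, and put $\varrho=\|s_0\|^{-1}$, using
the Fubini--Study metric. Choose generic sections $s_1,\dots,s_n$. In
particular, $D$ and the divisors $\{s_i=0\}$ together have normal crossings.

We measure everything on $A$ with a Hermitian metric on $T\bar A(-\log D)$.
Where $D=\{u_1\cdots u_k=0\}$ we use the coordinates
$\log u_1,\dots,\log u_k$, $u_{k+1},\dots,u_n$. Thus every point of $A$ is the
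centre of a {\em chart}: a ball of fixed radius on which the metric is
uniformly comparable to the Euclidean one and $\varrho$ varies by a bounded
factor. Cauchy estimates are therefore uniform.

Fix $\Lambda>1$ and $0<\theta_1<\dots<\theta_n=1$. The notation
$\theta_1\ll\dots\ll\theta_n$ means that $\theta_{n-1}/\theta_n$ is
sufficiently small, that $\theta_{n-2}/\theta_{n-1}$ is then sufficiently
small, and so on. For large $R$ put
\[
 x_i=\frac{s_i}{\theta_iRs_0},\qquad B=\{|x_1|,\dots,|x_n|<\Lambda\},\qquad
 W_i=B\cap\{|x_i|>1/\Lambda\}.
\]
We write $x'=(x_1,\dots,x_{n-1})$ and $dx_I=\bigwedge_{i\in I}dx_i$, and
$dx'=dx_{\{1,\dots,n-1\}}$. The letters $C,c$ denote positive constants
independent of $R$ and of the number $K$ below.

The set $W_n$ lies near the finite set $\{s_0=\dots=s_{n-1}=0\}$. Near each of
its points $s_0/s_n=u^{m_j}$, and $u,s_1/s_n,\dots,s_{n-1}/s_n$ are
coordinates. So each component of $W_n$ is a polydisc times an annulus, with
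coordinates $(x',y)$, where $y^{m_j}=x_n$. We call it a {\em collar} at
$D_j$. In these coordinates the metric is uniformly comparable to the
Euclidean one.

A {\em box} is obtained from $B$ by restricting each $x_i$, $i<n$, to a disc
$|x_i-c_i|<r_i$, and by cutting off from each collar a set
$\{|y|\ge\lambda(\arg y)\}$ with $\lambda$ continuous. Boxes are Stein. A box
comes with {\em bands} $\{a_i\le|x_i-c_i|<r_i\}$, $i<n$, some of which may be
empty. Let $I(p)$ be the set of indices of the bands containing $p$. A
holomorphic function $F$ on a box is {\em admissible} if
$dF\wedge dx_{I(p)}\ne0$ at every point $p$. In particular $F$ is then
noncritical. It has {\em cost} $K$ if
\[
 |F|\le e^K,\qquad |dF\wedge dx_{I(p)}|\ge e^{-K}.
\]
We always take $K\ge\log R$, and larger than any constant that occurs.

In every construction we allow the box and its bands to shrink by an
arbitrarily small amount independent of $R$ and $K$, without further mention.
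A {\em step} replaces an admissible function $F$ of cost $K$ by an admissible
function $F'$ of cost $CK$ on another box, in such a way that
\begin{equation}\label{step}
 |F'-F\circ\phi|\le e^{-2K}\quad\hbox{and}\quad \dist(\phi(p),p)\le 1/R
 \qquad\hbox{on }\{\varrho<R^{1/2}\}
\end{equation}
for some holomorphic map $\phi$.

We shall also use these notions on a single relatively compact domain in a
Stein manifold. In this {\em fixed case} $R$ is a constant, condition
\eqref{step} is dropped, and every admissible function has finite cost after
shrinking. The proofs below apply with the questions of uniformity ignored.

\begin{proposition}\label{Pdbar}
Fix a Hermitian line bundle $L$ on $\bar A$. If $\alpha$ is a
$\dbar$-closed $L$-valued $(0,1)$-form on a Stein open set $T\subset B$, then
$\alpha=\dbar v$ with $\|v\|\le R^C\|\alpha\|$ in $L^2(T)$. If $\alpha$ is
supported in $W_n$, we can achieve $\|(R/\varrho)^4v\|\le C\|\alpha\|$.
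\end{proposition}

\begin{proof}
We use the estimate of H\"ormander and Demailly \cite{Demailly}: on a Stein
manifold, a $\dbar$-closed $(n,1)$-form $\alpha$ with values in a line bundle
of positive curvature $\Theta$ equals $\dbar v$ with
$\int|v|^2\le\int|\alpha|_\Theta^2$. Regard sections of $L$ as $(n,0)$-forms
with values in $L\otimes\cO(-K_{\bar A}-D)$, and use the weight
$\varrho^{-2\kappa}e^{-|x|^2}$, where $|x|^2=\sum_{i\le n}|x_i|^2$. For a
large constant $\kappa\ge4$ we have
$\Theta\ge\omega_{FS}+i\partial\dbar|x|^2$. This is at least $R^{-C}$ times
our metric on $B$. On $W_n$ it is at least $c$ times our metric, and
$\varrho\asymp R$ there.
\end{proof}

\begin{proposition}\label{Ppower}
Let $\xi$ be holomorphic on a box, $|\xi|\le C$, and let $\rho>1$ be a
constant. Let $u$ be holomorphic on $\{|\xi|<\rho\}$ with $|u|\le e^K$.
Suppose that at each point $p$, with $I=I(p)$,
\begin{itemize}
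\item[(a)] $|du\wedge dx_I|\ge e^{-K}$ if $|\xi|\le1$;
\item[(b)] $|du\wedge d\xi\wedge dx_I|\ge e^{-K}$ if $1/\rho<|\xi|<\rho$;
\item[(c)] $|d\xi\wedge dx_I|\ge e^{-K}$ if $|\xi|\ge1$.
\end{itemize}
Given a constant $\ell>0$, there are an integer $N$ and an admissible function
$F$ of cost $CK$ such that $|F-u|\le e^{-\ell K}$ where $|\xi|\le1/\rho$, and
\begin{equation}\label{dom}
 dF=N\xi^{N-1}\big(d\xi+O(e^{-\ell K})\big)\qquad\hbox{where }|\xi|\ge\rho.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\ell$ is large. Let $\chi$ be a function of $|\xi|$ equal
to $1$ for $|\xi|\le\rho^{1/2}$ and to $0$ for $|\xi|\ge\rho^{3/4}$. Solve
$\dbar v=u\xi^{-M}\dbar\chi$ with $\|v\|\le R^Ce^K\rho^{-M/2}$, and put
$\tilde u=\chi u-\xi^Mv$. For a suitable $M\le CK$ the holomorphic function
$\tilde u$ is within $e^{-2\ell K}$ of $u$ in $C^1$ on
$\{|\xi|\le\rho^{1/4}\}$, and its $C^1$ norm on the box is at most
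$e^{C_1K}$. Put
\[
 F=\tilde u+\xi^N,
\]
where $N/K$ is large compared with $C_1$ and $\ell$, but bounded. Where
$|\xi|\le1/\rho$, the term $\xi^N$ is negligible and (a) applies. Where
$1/\rho<|\xi|\le\rho^{1/4}$, we have $dF\wedge d\xi=d\tilde u\wedge d\xi$ and
(b) applies. Where $|\xi|\ge\rho^{1/4}$, formula \eqref{dom} holds and (c)
applies.
\end{proof}

\begin{proposition}\label{Pwide}
Let $F$ be admissible on a box with nonempty $i$th band $a_i\le|x_i|<r_i$.
Form a larger box with $i$th band $a_i'\le|x_i|<r_i'$, where $a_i'\ge r_i$.
Suppose that on the new box
$|dx_i\wedge dx_{I(p)\bs\{i\}}|\ge R^{-C}$ wherever $|x_i|\ge a_i$. Suppose
also that some holomorphic function $P$ on it, with $|P|\le C$, satisfies
$|dP\wedge dx_{I(p)}|\ge R^{-C}$ on the new $i$th band. Then one step carries
$F$ to the new box.
\end{proposition}

\begin{proof}
Take $a_i<r<r_i$, $u=F$, and $\xi=x_i/r+e^{-\ell K}P$ with $\ell$ large. For
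$\rho$ close to $1$ the hypotheses of Proposition \ref{Ppower} hold with $CK$
in place of $K$. Condition \eqref{step} holds with $\phi=\mathrm{id}$.
\end{proof}

The next result is proved by the period correction of \cite{GN}. We recall
the argument because we shall also need it with a parameter.

\begin{proposition}\label{Pper}
Let $X$ be a smooth affine curve, and let $g_\nu$ be nonzero meromorphic germs
with a zero or a pole at finitely many distinct points $p_\nu\in X$. There is
a meromorphic function $g$ on $X$, holomorphic and noncritical off these
points, such that $g/g_\nu\to1$ at $p_\nu$.
\end{proposition}

\begin{proof}
Choose a meromorphic form $\omega$, without zeros or poles off the $p_\nu$,
which agrees with $dg_\nu$ to high order at $p_\nu$. Choose loops at a point
$o$ forming a basis of $H_1(X)$, and arcs from $o$ to those $p_\nu$ where
$g_\nu$ vanishes. We take these paths to avoid the poles, to meet only at $o$,
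and to form a Runge graph. It suffices to find $h\in\cO(X)$, vanishing to high
order at the $p_\nu$, such that $e^h\omega$ has integral zero along each
path. Then $g=\int_oe^h\omega$ will do.

Write $\omega=f(s)\,ds$ on a short arc of one path. On a subarc
$[s_0,s_0+l]$ choose $h$ so that $fe^h=Mf(s_0)e^{2\pi i(s-s_0)/l}$, and let
$h$ return linearly to $0$ on the adjacent arcs of length $1/M$. The integral
stays bounded as $M\to\infty$. So we can cancel it by adding to $fe^h$ a
multiple of a bump function on the subarc, without creating zeros. Doing this
on every path gives a continuous solution $h$ on the graph. Adding small
multiples of such bump functions to $h$, suitably weighted, gives a family
whose period map has invertible differential. Approximate this family by
Mergelyan's theorem with interpolation, and apply the implicit function
theorem.
\end{proof}

Finally, fix a component $D_j$ and distinct integers $\nu_k\ge0$ with
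$\nu_j=0$. Put $L_j=\cO(-\sum\nu_km_kD_k)$. A function $f$ on $A$, regarded as
a section of $L_j$, has norm $|f|/\gamma$ for a positive function $\gamma$,
which we call a {\em weight for} $D_j$. We have $R^{-C}\le\gamma\le C$ on
$B$. Moreover $\gamma$ varies by a bounded factor on charts, and
$\gamma\asymp1$ on the collars at $D_j$. If $D$ is smooth, and in the fixed
case, we take $\gamma=1$.

\section{Lengthening a box}\label{S3}

In this section $x=x_{n-1}$ and $x''=(x_1,\dots,x_{n-2})$, and $d_f$ is the
differential along the fibres of $x'$. Fix a collar at $D_j$ and a weight
$\gamma$ for $D_j$. We assume that there are an annulus $\cA$ centred at $0$
and a function $P\in\cO(B)$, $|P|\le C$, such that
\begin{equation}\label{hyp}
 |dx'|\ge c,\qquad c\gamma\le|d_fP|\le C\gamma\qquad\hbox{where }x\in\cA.
\end{equation}

\begin{proposition}\label{Plong}
Let $F$ be admissible on a box whose last band is nonempty and relatively
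compact in $\cA$, and in which the given collar is cut at $|y|=\lambda$. Let
$\lambda'>\lambda$ be less than the outer radius of the collar. A bounded
number of steps then carries $F$ to the box in which this collar is cut at
$|y|=\lambda'$ and the last band is replaced by another nonempty band in
$\cA$, of outer radius arbitrarily close to the original one.
\end{proposition}

\begin{proof}
All parameters chosen below are independent of $R$ and $F$.

\smallskip\noindent{\em 1. Reduction to a small bump.}
Let $\lambda_1$ range over a compact interval of radii of the collar. We
consider cuts
\[
 Z_\varphi=\{\log(\lambda_1/|y|)>\e^2\varphi(\arg y)\},\qquad
 \tfrac1{100}\le\varphi\le\tfrac1{10}.
\]
For $|y_0|=\lambda_1$ put $z=\log(y_0/y)$, $\zeta=z/\e^2$ and $t=\Im\zeta$.
Regard $\varphi$ as a function of $t$, and assume it is $2$-Lipschitz. Let
$\delta=10^{-5}$. Let $\psi$ equal $\delta$ for $|t|\le3$, equal an
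arbitrarily small positive constant for $|t|\ge4$, and be linear in between.
Put
\[
 \varphi'=\min\big\{\varphi+\psi,\ \tfrac1{50}+(|t|-\tfrac1{10})_+\big\}.
\]
We shall find $\e>0$, independent of $\lambda_1,y_0,\varphi$ and of the band,
such that three steps lead from $Z_\varphi$ to $Z_{\varphi'}$ and move the
last band arbitrarily little. This suffices. Indeed, start with
$\varphi=1/20$ and let $y_0$ run once round the circle, with spacings between
$1/10$ and $1/5$ in $t$. The conditions on $\varphi$ persist, and at the end
$\varphi\le1/40$. So $\log\lambda$ has grown by $\e^2/40$, and we repeat.

\smallskip\noindent{\em 2. Preparation of $F$.}
Take $\rho>1$ close to $1$ and rescale $x$ so that the last band contains
$\{\rho^{-8}\le|x|\le\rho^{-6}\}$ and $\{\rho^{-8}\le|x|\le\rho^7\}\subset\cA$.
Put
\[
 \xi_0=x+\e_0P,
\]
with $\e_0>0$ small. Consider the box with $|x|<\rho^7$ and empty last band.
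Apply Proposition \ref{Ppower} on it twice, first with $\xi=\rho^7x$ and then
with $\xi=\rho^4\xi_0$. The first time, (b) holds by admissibility on the old
band. The second time it follows from \eqref{dom} and \eqref{hyp}. After these
two steps we may assume that $F$ is admissible on this box and that
\begin{equation}\label{prep}
 dF=h\,(d\xi_0+\omega),\qquad |h|\ge1,\qquad\hbox{where }|x|\ge\rho^{-2}.
\end{equation}
Here $|\omega|$ can be made smaller than any prescribed bound $cR^{-C}$.

\smallskip\noindent{\em 3. The function $\eta$.}
Let $\chi(z)$ be a fixed cutoff near $z=0$. Solve
$\dbar v=z^{-1}\dbar\chi$ on $B$ in the bundle $L_j$, using Proposition
\ref{Pdbar}. Adding a constant to $\chi/z-v$, we get a meromorphic function
$\mu$ with the following properties. Near $z=0$ it is $1/z$ plus a bounded
holomorphic function. Away from $z=0$ we have $|d\mu|\le C\gamma$. Finally,
$\Re\mu\ge1$ on the part of $B$ that remains after cutting the collar at
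$|y|=\lambda_1$. There we put
\[
 q=\e\mu^{1/2},\qquad \Re q>0.
\]
From now on the collar is cut at $\Re\zeta=1/200$. For small $\e$ we have
$|q|\le15$. Also $q$ is $C^1$-close to $\zeta^{-1/2}$, as a function of
$(x',\zeta)$, for bounded $\zeta$, and is small elsewhere.

Approximate $-1/\partial_zP|_{z=0}$ on $\cA$ by a Laurent polynomial in $x$
with coefficients holomorphic in $x''$, and multiply it by $P$. We obtain a
function $g$ on $B$ with at most a pole of bounded order along $x=0$. For
$x\in\cA$ it satisfies $|g|\le C$ and $|d_fg|\asymp\gamma$. There is a
constant $z_0>0$ such that, for $x\in\cA$ and $|z|\le z_0$,
\begin{equation}\label{der}
 \partial_zg=-(1+\beta_1),\qquad
 \partial_zq=-\tfrac\e2z^{-3/2}(1+\beta_2),\qquad
 |\beta_1|,|\beta_2|<\tfrac1{100}.
\end{equation}
The second formula holds for all $x$. Choose $\e_1>0$ with $\e_1|g|\le1/400$
for $x\in\cA$, and then $\e\ll\e_1$. This choice does not depend on $\rho$.
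For a large integer $m$ put
\[
 b=(x/\rho^4)^m,\qquad \eta=q+b\big(\tfrac1{200}+q+\e_1g\big),\qquad
 J=dx'\wedge d\eta.
\]
The function $\eta$ is holomorphic and bounded on $\{|x|<\rho^7\}$. We claim:
\begin{itemize}
\item[(i)] $\eta$ is as close to $q$ as we please, in $C^1$, where
$|x|\le\rho^3$;
\item[(ii)] $|\eta|\ge2$ where $|x|\ge\rho^5$;
\item[(iii)] $|d_f\eta|\le C\gamma$ where $x\in\cA$;
\item[(iv)] $|J|\ge c\gamma$ where $|\eta|\ge1/6$.
\end{itemize}
Properties (i) and (iii) are clear, and (ii) follows from
$|\eta|\ge|b|/400-15$. For (iv) we use
\[
 d_f\eta=(1+b)\,d_fq+b\e_1\,d_fg.
\]
Suppose first that $|b|\ge10$, so that $x\in\cA$. Away from $\{|z|\le z_0\}$
the second term dominates, since $|d_fq|\le C\e\gamma$. On $\{|z|\le z_0\}$ we
have $|\arg z^{-3/2}|<3\pi/4$. By \eqref{der} the angle between the two terms
is then less than $7\pi/8$, so they cannot cancel. Now suppose that $|b|\le10$.
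Then $|b(\frac1{200}+\e_1g)|\le0.075$; inside the inner circle of $\cA$ this
holds because $m$ is large. Hence $|\eta|\ge1/6$ forces $|(1+b)q|\ge0.09$. It
follows that $|z|\le C\e^2$ and $|(1+b)\partial_zq|\ge c\e^{-2}$, whereas
$|b\e_1\partial_zg|\le C$. These last three constants are independent of $\e$,
so (iv) holds for small $\e$.

Put $\pi=(x',\eta)$. By (i) this map embeds the set
\[
 U=\{|x|<\rho^3,\ \Re\zeta>\tfrac1{200},\ \tfrac12<|\zeta|<100\}.
\]
On $U$ the function $\eta$ differs from $\zeta^{-1/2}$ by much less than
$\delta$. Every point with $|x|<\rho^3$ and $1/6\le|\eta|\le1.1$ lies in $U$.

\smallskip\noindent{\em 4. The map $\phi$.}
The new box has the cut $Z_{\varphi'}$ and the last band
$\rho^5\le|x|<\rho^6$. On it we put, for a large integer $k$,
\[
 \xi=x+\eta^k,\qquad T=\{|\xi|<\rho^{3/2}\}.
\]
We shall construct a locally biholomorphic map $\phi$ from $T$ into the
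domain of $F$. Below, $o(1)$ and $O(k^{-\infty})$ refer to $k\to\infty$ and are
uniform in $R$. On $T$ we have $|\eta|<1+C/k$, and either $|x|<\rho^2$ or
$\big||\eta|-1\big|<C/k$. By (ii), $T$ does not meet the new last band.

Let
\[
 E_s=\{\zeta^{-1/2}:\ \tfrac35<|\zeta|<\tfrac52,\ \Re\zeta>\varphi(t)+s\}.
\]
Let $S^1$ be the unit circle. The set $\bar E_{\delta/2}\cap S^1$ lies in one
component of $E_{\delta/4}$. Hence there is a smooth immersion
$\iota\colon S^1\to E_{\delta/4}$ which is the identity near this set. Extend
$\iota$ to a neighborhood of $S^1$ so that $\dbar\iota$ vanishes to infinite
order on $S^1$, and extend it by the identity to
$\{|\eta|<0.9\}\cup E_{\delta/2}$. Subtracting the Cauchy transform of a cutoff
of $\dbar\iota$ gives a holomorphic function $\iota_k$ on
\[
 N_k=\{|\eta|<0.9\}\cup E_{\delta/2}\cup\big\{\big||\eta|-1\big|<C/k\big\},
\]
with $\iota_k-\iota=O(k^{-\infty})$ in $C^1$. In particular $|\iota_k'|\ge c$.

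We have $\eta(T)\subset N_k$. Indeed, at a point of $T$ with $|x|<\rho^2$ and
$|\eta|\ge0.9$ we have $0.8<|\zeta|<1.3$. There either $|t|\ge1/5$ and
$\Re\zeta>\varphi'=\varphi+\delta$, or $\Re\zeta>0.7$. In both cases
$\eta\in E_{\delta/2}$. Note also that $T\cap\{|\eta|<0.9\}$ lies in the domain
of $F$, at a definite distance from the cut. This is because $|q|>2$ on
$Z_{\varphi'}\bs Z_\varphi$, and $\varphi'>\varphi$ for $|t|\ge1/5$.

Define on $T$
\[
 \Psi=(x'',\xi,\iota_k(\eta)).
\]
Where $|\eta|<0.9$ we have $\Psi-\pi=O(k^{-\infty})$. Let
$T_0=T\cap\{|\eta|<1/5\}$ and $T_1=T\cap\{|\eta|>1/6\}$. Their intersection
lies in $U$, where $|J|\ge c$. Regard $J$ as a section of
$\cO(K_{\bar A}+D)$. Use a cutoff in $|\eta|$ and Proposition \ref{Pdbar}, for
the bundle $\cO(-2K_{\bar A}-2D)$, to split $(\Psi-\pi)/J^2=v_0-v_1$ with
$v_i$ holomorphic on $T_i$. The first $n-2$ components of $v_i$ are zero.
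Shrink $T$ to $\{|\xi|<\rho\}$ and apply Cauchy estimates on balls of radius
$c/k$. This gives
\begin{equation}\label{vi}
 |v_i|+|dv_i|\le O(k^{-\infty})\,(\varrho/R)^4.
\end{equation}
Thus
\[
 \Phi=\pi+J^2v_0\ \hbox{ on }T_0,\qquad \Phi=\Psi+J^2v_1\ \hbox{ on }T_1
\]
is a well defined holomorphic map. We now solve $\pi\circ\phi=\Phi$.

On $T_1$ put $\phi=(\pi|_U)^{-1}\circ\Phi$. This takes values in the domain of
$F$. Where $|\eta|<0.9$ the reason is that $\phi=\mathrm{id}+o(1)$. Elsewhere
the reason is that $\iota_k(\eta)$ is within $o(1)$ of $E_{\delta/4}$. Since
$d(J^2v_1)=O(k^{-\infty})|J|$ and $|d\xi|\le Ck$, the Jacobian of $\Phi$ is
$J(\iota_k'+o(1))$. By (iv), $|\det d\phi|\ge c\gamma$ on $T_1$.

On $T_0$ we use the device of Tougeron's implicit function theorem
\cite{Tougeron}. In a chart, Taylor's formula gives
\[
 \pi\big(p+J\operatorname{adj}(d\pi)\,w\big)=\pi(p)+J^2\big(w+Q(p,w)\big),
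\]
with $Q$ holomorphic and $|Q|\le C|w|^2$. The equation $w+Q(p,w)=v_0(p)$ has a
unique small solution, which is holomorphic in $p$. This defines $\phi$, and
\begin{equation}\label{disp}
 \dist(\phi(p),p)\le C|J(p)|\,|v_0(p)|\qquad\hbox{on }T_0.
\end{equation}
The map $\pi$ is injective on the ball of radius $c|J(p)|$ about $p$. Hence
$\phi$ does not depend on the chart, and it agrees with the previous
definition on $T_0\cap T_1$. By Cauchy estimates $d\phi=\mathrm{id}+o(1)$ on
$T_0$. On all of $T$ we have $x''\circ\phi=x''$, $x\circ\phi=\xi+o(1)$ and
$|d\phi|\le Ck$.

\smallskip\noindent{\em 5. Conclusion.}
We apply Proposition \ref{Ppower} on the new box to $\xi$ and
$u=F\circ\phi$. On $T$ we have $n-1\notin I(p)$ and
$du\wedge dx_I=\phi^*(dF\wedge dx_I)$. This gives (a), with $CK$ for $K$.

For (c), suppose that $|\xi|\ge1$. If $|\eta|<1/6$, then $x\in\cA$ and
$d\xi=dx+o(1)$, so \eqref{hyp} applies. If $|\eta|\ge1/6$, use (iv) and the
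identity $dx''\wedge d\xi\wedge d\eta=J$. On the new last band use (ii), (iv)
and $dx'\wedge d\xi=k\eta^{k-1}J$.

For (b), suppose that $1/\rho<|\xi|<\rho$. Then \eqref{prep} holds at
$\phi(p)$, so it suffices to prove that
\begin{equation}\label{key}
 |dx''\wedge d(\xi_0\circ\phi)\wedge d\xi|\ge c\gamma.
\end{equation}
On $T_0$ we have $x\in\cA$, so $|J|\le C\gamma$. By \eqref{vi}, \eqref{disp}
and Cauchy estimates, $d(\xi_0\circ\phi)=d\xi_0+o(1)\gamma$. Since
$d_f\xi_0$ and $d_f\eta$ are $O(\gamma)$, the form in \eqref{key} equals
$\e_0\,dx''\wedge dP\wedge dx+o(1)\gamma$, and \eqref{hyp} applies. For $T_1$,
note that on $U\cap\{x\in\cA\}$ we have $d\xi_0=\alpha\,dx+\beta\,d\eta$
modulo $dx_1,\dots,dx_{n-2}$, with $|\alpha|\le C$ and $c\le|\beta|\le C$. Hence
on $T_1$ the form in \eqref{key} is $-J\,((\beta\circ\phi)\,\iota_k'+o(1))$,
and (iv) applies.

Fix $k$ large. Proposition \ref{Ppower} gives an admissible function of cost
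$CK$ on the new box. The set $\{\varrho<R^{1/2}\}$ lies in
$T_0\cap\{|\xi|<1/\rho\}$, so \eqref{step} follows from \eqref{vi} and
\eqref{disp}.
\end{proof}

\section{The initial function}\label{S4}

We need the functions $P$ used in Propositions \ref{Pwide} and \ref{Plong},
and one admissible function to start from. In the next two statements
$\Lambda>1$ is arbitrary, $\theta_1\ll\dots\ll\theta_n$, and $R$ is large.

\begin{proposition}\label{PW}
There are $P_1,\dots,P_{n-1}\in\cO(B)$, $|P_i|\le C$, such that at each
$p\in W_i$
\begin{equation}\label{W}
 |dP_i\wedge dx_1\wedge\dots\wedge dx_i\wedge dx_{I'}|\ge R^{-C},\qquad
 I'=\{j: i<j<n,\ p\in W_j\}.
\end{equation}
For each component $D_j$ and weight $\gamma$ for it, we can choose $P=P_{n-1}$
so that \eqref{hyp} holds on $W_{n-1}$.
\end{proposition}

\begin{proposition}\label{PQ}
There is an admissible function on $B$ with bands $W_1,\dots,W_{n-1}$.
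\end{proposition}

We prove these together by induction on $n$. For curves we read Proposition
\ref{PQ} as the theorem of Gunning and Narasimhan.

\begin{proof}[Proof of Proposition \ref{PW}]
It suffices to find regular functions $G_i$ on the affine variety
$\bar A\bs\{s_i=0\}$ which satisfy the estimates on $W_i$. For large $l$ the
function $P_i=x_i^lG_i$ is then regular on $A$, bounded on $B$ uniformly in
$R$, and satisfies the same estimates.

Let $n=2$. Put $X=\bar A\bs\{s_1=0\}$ and $t=s_0/s_1$. At a double point of
$D$ on $D_k\cap D_l$ choose a local generator $e$ of $L_j$. The restriction of
$e/t^{\nu_k}$ to $D_k$ has order $(\nu_l-\nu_k)m_l\ne0$ there. Proposition
\ref{Pper} gives a function $g_k$ on each $D_k\cap X$ with these leading
terms, holomorphic and noncritical elsewhere. The sections $t^{\nu_k}g_k$ fit
together to a holomorphic section of $L_j$ on $D\cap X$, nonzero at the double
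points. Approximate it on the compact set
$E=D\cap\{|s_2/s_1|\le\Lambda^2/\theta_1\}$ by a regular section $G_1$ of
$L_j$ over $X$. Then
\[
 (dt/t)\wedge dG_1,
\]
as a section of $L_j\otimes\cO(K_{\bar A}+D)$, has no zeros on $E$. At the
smooth points of $D$ this holds because $dg_k\ne0$. At the double points it
holds because $\nu_k\ne\nu_l$. For large $R$ the set $W_1$ lies in any given
neighborhood of $E$, and $dt/t=-dx_1/x_1$. This proves \eqref{hyp} and
\eqref{W}.

Let $n\ge3$, so that $D$ is smooth. The manifold
\[
 M_i=(D\cap\{s_1=\dots=s_{i-1}=0\})\bs\{s_i=0\}
\]
has dimension $n-i$ and is smooth at infinity. Apply Proposition \ref{PQ} to
it, with $s_i$ in the role of $s_0$, with the sections $s_{i+1},\dots,s_n$, and
with $\Lambda^3$ and $1/\theta_i$ in the roles of $\Lambda$ and $R$.
Approximate the resulting function by a regular one, and extend it to a
regular function $G_i$ on $\bar A\bs\{s_i=0\}$. At each point of the box in
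$M_i$ the logarithmic forms
\[
 dx_i/x_i,\qquad d(s_j/s_i)\quad(j<i),\qquad d(s_j/s_i)\quad(j\in I'),\qquad dG_i
\]
are independent, where $I'$ indexes the bands containing the point. If
$\theta_{i-1}/\theta_i$ (for $i>1$) and $1/R$ are small, then $W_i$ is close
to a compact part of this box. A point of $W_i\cap W_j$, $j>i$, is then close
to a compact part of its $j$th band. So \eqref{W} holds with a constant lower
bound, and \eqref{hyp} holds with $\gamma=1$.
\end{proof}

For Proposition \ref{PQ} we first treat a neighborhood of a nodal curve. The
rest of this section belongs to the fixed case.

\begin{proposition}\label{Pnode}
Let $t$ be a holomorphic function on a smooth Stein surface $S$ with exactly
one critical point on $X=\{t=0\}$, and assume that this point is
nondegenerate. Every compact set $E\subset X$ has a neighborhood $\Omega$ in
$S$ with the following property. For every $t_1>0$ there is a noncritical
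function $F\in\cO(\Omega)$ with $dF\wedge dt\ne0$ where $|t|\ge t_1$.
\end{proposition}

\begin{proof}
Write $t=uv$ near the node, and let $Z_1\subset X$ be a small closed
neighborhood $\{|u|,|v|\le a\}$ of the node. Choose a smoothly bounded domain
$Z\Subset X$ containing $E\cup Z_1$. By the tubular neighborhood theorem for
Stein submanifolds, near the closure of $Z\bs Z_1$ the surface is the product
of a disc $\{|t|<2t_0\}$ with a piece of $X$. Thus each $Z'$ with
$Z_1\subset Z'\subset Z$ determines a tube $\Omega(Z')$. It consists of the
product over $Z'\bs Z_1$ and of the neck $\Omega(Z_1)$ near the node. Tubes
over domains are Stein, and the neck is Runge in $\Omega(Z)$. We take
$\Omega=\Omega(Z')\cap\{|t|<t_0\}$, where $E\cup Z_1\subset Z'\Subset Z$. We
may assume that $t_1<t_0$.

First we find $P\in\cO(\Omega(Z))$ with $dP\wedge dt\ne0$ over the annulus
$\cA=\{t_1/10<|t|<3t_0/2\}$. The tube has the homotopy type of a graph, so it
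carries a holomorphic $2$-form without zeros. Dividing it by $dt$ gives a
nonvanishing form $\omega$ on the smooth fibres. On the neck
$\omega=e^{h_1}du/u$ with $h_1$ holomorphic. The Bessel function
\[
 \beta\longmapsto\oint e^{\beta(u+1/u)}\,du/u
\]
has simple zeros; let $\beta$ be one. Put $h=\beta(u+1/u)-h_1$ on the part of
the neck over $\cA$. Then $e^h\omega$ has period zero on the vanishing cycle,
and this period has nonzero derivative in $\beta$.

Choose a graph $\Gamma$ in the product part such that $Z$ retracts onto
$Z_1\cup\Gamma$. Extend $h$ continuously to $\cA\times\Gamma$, holomorphically
in $t$. The vanishing cycle can be completed to a set of generators for the
homology of a smooth fibre by cycles each of which has an arc of $\Gamma$ to
itself. On these arcs perform the modification in the proof of Proposition
\ref{Pper}; it preserves holomorphic dependence on $t$. Now all periods
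vanish, a condition unaffected by monodromy. Together with the variation of
$\beta$, the bump functions give a family whose period map has invertible
differential. Apply Mergelyan's theorem, with $t$ as a holomorphic parameter,
and the implicit function theorem. We obtain a holomorphic $h$ on the tube
over $\cA$ for which $e^h\omega$ is exact on each fibre. Its primitive is a
holomorphic function with nonzero differential along the fibres. Approximating
it by a quotient $P/t^l$ gives $P$.

Next choose $f\in\cO(\Omega(Z))$ close to $u$ on the neck, and put
\[
 F_0=f+(4t/t_1+\tau P)^N,
\]
with $\tau$ small and then $N$ large. Since $du\ne0$, and $du\wedge dt\ne0$ for
$t\ne0$, the three cases in the proof of Proposition \ref{Ppower} show that
$F_0$ is noncritical on the neck for $|t|\le t_1/2$. On the whole band
$t_1/3\le|t|\le t_1/2$ we have $dF_0\wedge dt\ne0$. After a small perturbation
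$F_0$ has only finitely many critical points with $|t|\le t_1/2$, all in the
product part. Remove from $Z$ a thin strip along its boundary, together with
disjoint thin channels in $Z\bs Z_1$ leading from the boundary to the
projections of these points. This leaves a domain $Z_0$ such that $Z\bs Z_0$
is a union of annuli, and $F_0$ is admissible on
$\Omega(Z_0)\cap\{|t|<t_1/2\}$.

Uniformize these annuli, slightly enlarged, and use them as collars.
Proposition \ref{Plong}, applied to each in turn, gives an admissible function
on a tube over a neighborhood of $\bar Z'$ with band inside $\{|t|<t_1\}$.
Proposition \ref{Pwide} replaces this band by $\{t_1\le|t|<t_0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PQ}]
We use Proposition \ref{PW} with a larger $\Lambda$, to allow for shrinking.
For $c=(c_1,\dots,c_i)$, $i<n$, let $A_c=\{x_1=c_1,\dots,x_i=c_i\}$. Call $c$
a {\em flag} if $A_{(c_1,\dots,c_j)}$ is singular for every $1\le j\le i$. The
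empty sequence is a flag, with $A_\emptyset=A$.

The sections $s_j$ are chosen generically one after another. So, as for a
Lefschetz pencil, $x_{i+1}$ is a Morse function with distinct critical values
on the smooth part of $A_c$. If $A_c$ has an ordinary double point, then
$x_{i+1}$ takes there a further distinct value and is transverse to the
tangent cone. By induction there are finitely many flags, and for each
nonempty flag the only singularity of $A_c$ is one ordinary double point. For
large $R$ all $c_j$ are close to $0$.

We prove the following by descending induction on the length $i$ of the flag.
The case $i=0$ is the proposition.

\smallskip\noindent{\em Claim.} If $\delta_1\ll\dots\ll\delta_i\ll1$, there is
an admissible function on
\[
 B\cap\{|x_j-c_j|<2\delta_j,\ j\le i\}
\]
with bands $|x_j-c_j|\ge\delta_j/2$ for $j\le i$, and $W_j$ for $i<j<n$.

\smallskip
Let $i=n-1$, so that $A_c$ is a curve with one node. We first check that
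$dx_{I(p)}\ne0$ on the closed box. Let $I$ have largest element $l$. The set
\[
 \{dx_I=0\}\cap\{x_j=c_j,\ j\in I\bs\{l\}\}
\]
is finite. For $n=2$ this is the Morse property. For $n\ge3$ it suffices to
show that this affine algebraic set has no limit point on $D$. At such a point
$s_j=0$ for $j\in I\bs\{l\}$. Choose $k$ with $s_k\ne0$ there, taking $k=l$ if
possible. By normal crossings the forms $dx_k/x_k$ and $d(s_j/s_k)$,
$j\in I\bs\{k\}$, are independent at the point. Hence $dx_I\ne0$ nearby, a
contradiction. Finiteness, the order of choice of the $\delta_j$, and
compactness now give $dx_{I(p)}\ne0$.

Near the node, the family of curves given by $x'$ has the form $uv=t(x')$, and
$dt(c)\ne0$ because $A$ is smooth. Complete $t$ to coordinates $(t,\tau)$ on a
small polydisc about $c$. Over this polydisc, and for bounded $x_n$, the fields
$\partial/\partial\tau_j$ lift locally to $A$. By Cartan's Theorem B they lift
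globally. Their flows identify a neighborhood of $A_c\cap\bar B$ with a product
of a polydisc in $\tau$ and an open subset of the Stein surface
$S=\{\tau=0\}$, compatibly with $t$.

Let $\Sigma$ be the compact set of points $p$ of the closed box such that $dt$
is a linear combination of the $dx_j$, $j\in I(p)$, at the point $x'(p)$ of the
base. We have $t\ne0$ on $\Sigma$. Otherwise $dx_{I(p)}$ would vanish at the
node of the fibre through $p$. So $|t|\ge t_1>0$ on $\Sigma$. Take $F$ on $S$
from Proposition \ref{Pnode} and extend it to be independent of $\tau$. On
$\Sigma$ we have $dF\wedge dx'\ne0$. Off $\Sigma$ every nontrivial combination
of the $dx_j$, $j\in I(p)$, involves $d\tau$, while $dF\ne0$ does not. Thus
$F$ is admissible, which proves the Claim for $i=n-1$.

Now let $c$ have length $i-1$, and assume the Claim for its extensions
$(c,c^\nu)$. Choose an entire function $\vartheta$ on $\C$, without critical
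points, whose zeros are exactly the $c^\nu$. For this let
$\vartheta'/\vartheta=e^h/\prod(w-c^\nu)$, where the polynomial $h$ makes all
residues equal to $1$. For small $\delta$, the set $\{|\vartheta|<3\delta/2\}$
meets $\{|w|\le\Lambda\}$ in small, nearly round discs about the $c^\nu$. Apply
the Claim to each extension, with $\delta_i=\delta/|\vartheta'(c^\nu)|$ and
with common, much smaller $\delta_1,\dots,\delta_{i-1}$. The resulting functions
together define a function $u$. Put
\[
 \xi=\vartheta(x_i)/\delta+\e P_i,
\]
with $\e>0$ small, on the box belonging to $c$. We check the hypotheses of
Proposition \ref{Ppower} with $\rho=5/4$. Conditions (a) and (b) follow from the
admissibility of $u$. For (c), if $i\in I(p)$, then
$d\xi\wedge dx_{I(p)}=\e\,dP_i\wedge dx_{I(p)}\ne0$ by \eqref{W}. If
$i\notin I(p)$, it suffices to know that $dx_i\wedge dx_{I(p)}\ne0$. When
$I(p)$ contains an index greater than $i$, this follows from \eqref{W} for the
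largest such index. Otherwise it holds because $dx_1\wedge\dots\wedge dx_i\ne0$
away from the small discs, once $\delta_1,\dots,\delta_{i-1}$ are small.
Proposition \ref{Ppower} now gives the Claim for $c$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Take $\Lambda=100$, and choose $\theta_1\ll\dots\ll\theta_n$ and a large
$R_0$ as in Section \ref{S4}. For $R\ge R_0$ let $\Omega_R$ be the box
$\{|x_1|,\dots,|x_n|<2\}$ with bands $|x_i|\ge1$, $i<n$. In the coordinates
belonging to $R$, the box $\Omega_{4R}$ is $\{|x_1|,\dots,|x_n|<8\}$ with
bands $|x_i|\ge4$. By Proposition \ref{PQ} there is an admissible function of
finite cost on $\Omega_{R_0}$.

A number of steps independent of $R$ carries an admissible function from
$\Omega_R$ to $\Omega_{4R}$, as follows. For $i=1,\dots,n-2$, replace the $i$th
band by $3\le|x_i|<9$, using Proposition \ref{Pwide}. Apply Proposition
\ref{Plong} to each collar in turn to reach $|x_n|<9$, keeping the last band
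inside $\{|x_{n-1}|<3\}$. Then replace the last band by $3\le|x_{n-1}|<9$,
using Proposition \ref{Pwide} again, and restrict to $\Omega_{4R}$. All the
hypotheses are supplied by Proposition \ref{PW}.

Repeat this for $R=R_0,4R_0,16R_0,\dots$, and number all the steps
consecutively. We obtain admissible functions $F_\nu$, of cost $K_\nu$, at
scales $R_\nu$. We may assume that $K_{\nu+1}\ge K_\nu+1$. Each step
multiplies the cost by at most a constant, and the scale is multiplied by $4$
after a bounded number of steps. Therefore
\begin{equation}\label{growth}
 K_\nu\le CR_\nu^{\,\sigma}\quad\hbox{for some }\sigma>0,\qquad
 \sum_\nu 1/R_\nu<\infty.
\end{equation}
Let $\phi_\nu$ be the map in \eqref{step} for the $\nu$th step. Fix a large
$\kappa$ and let $V_\kappa=\{\varrho<R_\kappa^{1/2}/2\}$. For $\nu>\kappa$ the
composition $\phi_{\kappa\nu}=\phi_\kappa\circ\dots\circ\phi_{\nu-1}$ is
defined on $V_\kappa$ and is within $\sum_{j\ge\kappa}1/R_j$ of the identity.
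By \eqref{step},
\[
 |F_\nu-F_\kappa\circ\phi_{\kappa\nu}|\le\sum_{j\ge\kappa}e^{-2K_j}
 \le2e^{-2K_\kappa}\qquad\hbox{on }V_\kappa.
\]
Hence $|F_\nu|\le e^{K_\kappa}+1$ on $V_\kappa$. On
$\{\varrho<R_\kappa^{1/2}/4\}$, Cauchy estimates give
\[
 |dF_\nu|\ge ce^{-K_\kappa}-Ce^{-2K_\kappa}\ge\tfrac c2\,e^{-K_\kappa}.
\]
These bounds hold for all $\nu>\kappa$. By Montel's theorem a subsequence of
$(F_\nu)$ converges locally uniformly on $A$ to a holomorphic function $f$,
which satisfies the same bounds for every large $\kappa$. The lower bound shows
that $f$ is noncritical. The upper bound, together with \eqref{growth} and
$R_{\kappa+1}\le4R_\kappa$, gives
\[
 \log|f|\le C(1+\varrho)^{2\sigma}\qquad\hbox{on }A.
\]
Since $\varrho$ has polynomial growth in any affine embedding, $f$ has finite
order. This proves Theorem \ref{T1}. \qed

\section{Concluding remarks}

The order of $f$ is controlled by the factor by which the cost grows between
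$\Omega_R$ and $\Omega_{4R}$. Our argument gives no explicit bound for it.

Theorem \ref{T1} does not settle the question of \cite{FO} for all affine
manifolds of dimension $n\ge3$. Sections \ref{S2} and \ref{S3} allow any
boundary with simple normal crossings. The essential use of smoothness is in
the construction of $P_1,\dots,P_{n-2}$ in Proposition \ref{PW}. If $D$ is
singular, the fibres of $x_1$ degenerate as $x_1\to\infty$. One then needs a
function which is noncritical on each of them, and on suitable slices of them,
as $x_1$ runs round a large circle. Proposition \ref{Pper} provides this when
the fibres are curves, which is why all surfaces are covered.

\begin{problem}
Does \eqref{W} have solutions $P_1,\dots,P_{n-2}$ when $n\ge3$ and $D$ is an
arbitrary divisor with simple normal crossings supporting an ample divisor?
\end{problem}

\end{document}
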